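\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{Sharper bounds for canonically fibred Gorenstein 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $X$ be a Gorenstein minimal 3-fold of general type, canonically fibred by curves or surfaces $F$. We show that the bounds $g(F)\le 91$ and $p_g(F)\le 37$ of Chen and Cui hold once $p_g(X)\ge 11$ and $p_g(X)\ge 19$, in place of $183$ and $3890$. For large $p_g(X)$ we prove that $g(F)\le 37$ unless the canonical image is a rational or elliptic scroll, and that $p_g(F)\le 17$ if $K_X$ is ample. Under a nefness condition we find the optimal bounds, which are $g(F)\le 37$ and $p_g(F)\le 5$. Both are attained by smooth 3-folds of arbitrarily large geometric genus.
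\end{abstract}
\maketitle

\section{\bf Introduction}

Let $X$ be a complex projective Gorenstein minimal 3-fold of general type with $p_g(X)\ge 2$, and let $\varphi_1$ be its canonical map. One calls $X$ {\it canonically of fiber type} if $\varphi_1$ is not generically finite. We then write $F$ for a smooth model of a component of the general fiber.

Chen and Hacon \cite{CH} bounded the invariants of $F$, extending a theorem of Beauville \cite{B} on surfaces. Without the Gorenstein condition there is no bound \cite{CJ}. Chen and Cui \cite{CC} proved that $g(F)\le 91$ if $F$ is a curve and $p_g(X)\ge 183$, and that $p_g(F)\le 37$ if $F$ is a surface and $p_g(X)\ge 3890$. Their examples reach $g(F)=13$ with $p_g(X)$ unbounded, and $p_g(F)=19$ with $p_g(X)=2$. This paper deals with the following form of a problem from \cite{CH}.

\begin{question}\label{Q}
How early do these bounds take effect, and what are the best bounds when $p_g(X)$ is large?
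\end{question}

Our first theorem contains the main theorem of \cite{CC}.

\begin{thm}\label{A}
Let $X$ be a Gorenstein minimal 3-fold of general type which is canonically of fiber type. Then
\begin{itemize}
\item[(i)] $g(F)\le 91$ if $F$ is a curve and $p_g(X)\ge 11$;
\item[(ii)] $p_g(F)\le 37$ if $F$ is a surface and $p_g(X)\ge 19$.
\end{itemize}
\end{thm}

The main results concern the second half of the question. We write $p_g(X)\gg0$ to mean that $p_g(X)$ exceeds a universal constant, which we do not compute.

Suppose that $F$ is a curve. We say that $X$ is {\it of scroll type} if a smooth model $X'$ has a fibration $h:X'\to B$ onto a curve of genus at most $1$ such that the global sections of $h_*\omega_{X'}$ generate a subsheaf $\mathcal A$ of rank $2$. The canonical image is then a rational or elliptic scroll, possibly a cone. Let $a_1\ge a_2$ be the Harder--Narasimhan slopes of $\mathcal A$, and let $S$ be a general fiber of $h$. For $p_g(X)\gg 0$ the map $h$ is a morphism on $X$, by Lemma \ref{nef}.

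\begin{thm}\label{B}
Let $X$ be as in Theorem \ref{A}, with $F$ a curve and $p_g(X)\gg0$.
\begin{itemize}
\item[(i)] If $X$ is not of scroll type, then $g(F)\le 37$.
\item[(ii)] If $X$ is of scroll type and $K_X-(\frac12p_g(X)-1)S$ is nef, then $g(F)\le 37$. This bound is optimal.
\item[(iii)] If $X$ is of scroll type and $a_1-a_2\le p_g(X)/20$, then $g(F)\le 52$.
\end{itemize}
\end{thm}

When $F$ is a surface and $p_g(X)\gg 0$, the canonical pencil is likewise a morphism on $X$. We take $F$ to be its general fiber, which is a minimal surface.

\begin{thm}\label{C}
Let $X$ be as in Theorem \ref{A}, with $F$ a surface and $p_g(X)\gg0$. Let $Z$ be the fixed part of $|K_X|$.
\begin{itemize}
\item[(i)] One has $\chi(\OO_F)<2+2/c$, where $c$ is the log canonical threshold of $(F,Z|_F)$.
\item[(ii)] One has $22p_g(F)\le 423+\nu$, where $\nu$ is the number of $(-2)$-curves in $Z|_F$. If $\nu=0$, for instance if $K_X$ is ample, then $p_g(F)\le 17$.
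\item[(iii)] If $Z$ is nef, or is an irreducible surface with at worst Du Val singularities, then
$$\chi(\OO_F)\le 2,\qquad K_F^2\le 18,\qquad p_g(F)\le 5.$$
For nef $Z$ each of these bounds is optimal.
\end{itemize}
\end{thm}

Optimality comes from three series of smooth canonically polarized 3-folds with unbounded geometric genus:
\begin{itemize}
\item[(1)] a series with $p_g(F)=5$ (Example \ref{E1});
\item[(2)] a series with $K_F^2=18$ (Example \ref{E2});
\item[(3)] a series with $g(F)=37$ (Example \ref{E3}).
\end{itemize}
The last one answers the question in \cite{CC} of whether $g(F)>13$ can occur.

We have not settled Question \ref{Q} completely. We cannot remove the nefness assumption in Theorem \ref{B}(ii) or the assumption on $Z$ in Theorem \ref{C}(iii). The obstacle is the possible presence of highly non-reduced canonical divisors. The numbers $11$, $19$, $52$ and $17$ are not claimed to be optimal.

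\medskip
Like the earlier proofs, ours play a lower bound for a birational invariant against the Miyaoka--Yau inequality. We use its sharp form from \cite{GKPT}. Du and Hu \cite{DH} applied that form, together with a lemma of Xiao \cite{X1}, to generically finite canonical maps.

Two further ingredients are needed. First, the identity $(K_X-tS)(K_X+tS)\equiv K_X^2$ allows one to run the Higgs bundle argument of \cite{Si,GKPT} with two different polarizations. For mixed polarizations in this context see \cite{Mi,IMM}. Second, we estimate the bigenus by filtering the bicanonical system with the multiplier ideals of $Z$. This is in the spirit of Xiao's slope method \cite{X2} and of the Weierstrass filtration of Yu and Zuo \cite{YZ}.

The symbols $\sim$ and $\equiv$ stand for linear and numerical equivalence.

\section{\bf Preparatory results}

\begin{setup}{\bf Notation.}
Minimal 3-folds are $\bQ$-factorial and terminal. Put $p=p_g(X)$, $q=q(X)$ and $\chi=\chi(\omega_X)$. Let $\pi:X'\to X$ be a resolution on which the movable part $|M|$ of $|K_{X'}|$ is free; we blow up $X'$ further when convenient. Let $f:X'\to\Gamma$ be the fibration onto a smooth model of the Stein factorization of $\varphi_1$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $p\to\infty$ and are uniform in $X$.
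\end{setup}

\begin{setup}\label{known}{\bf Known inequalities.}
By Riemann--Roch \cite[Corollary 10.3]{R} and \cite[Theorem 1.1]{GKPT},
\begin{equation}\label{RR}
K_X\cdot c_2(X)=24\chi,\qquad P_2(X)=\tfrac12K_X^3+3\chi,\qquad K_X^3\le 64\chi .
\end{equation}
One has $\chi=p-h^2(\OO_X)+q-1$. By \cite[Proposition 2.1]{CH} and its proof, $\chi\le 2p$. Moreover, if $\chi>p$, then the Albanese map is a fibration onto a curve of genus $q\ge2$, and its general fiber $V$ satisfies $p\ge (q-1)p_g(V)$.
\end{setup}

\begin{setup}{\bf Pencils on a surface.}
Let $S$ be a smooth surface of general type with a fibration whose general fiber $C$ has genus $g$. Assume that a subsystem of $|K_S|$ has movable part $\equiv dC$ with $d\ge1$. On the minimal model $S_0$ the image $C_0$ of $C$ is nef, and $K_{S_0}-dC_0$ is pseudo-effective. Hence
\begin{equation}\label{pencil}
2g-2\le K_{S_0}\cdot C_0+C_0^2\le \Big(1+\frac1d\Big)K_{S_0}\cdot C_0\le\Big(\frac1d+\frac1{d^2}\Big)K_{S_0}^2 .
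\end{equation}
In particular,
\begin{equation}\label{pencil2}
g\le K_{S_0}^2+1\le 9\chi(\OO_S)+1\le 9p_g(S)+10 .
\end{equation}
\end{setup}

The next lemma is due to Xiao \cite[p.~476]{X1}. We include a proof of the form we need.

\begin{lem}\label{xiao}
Let $h:X'\to B$ be a fibration onto a curve of genus $b\ge2$, with general fiber $S$. Put $n=p_g(S)$, and let $r$ be the rank of $H^0(K_{X'})\to H^0(K_S)$. Then $p\ge n(b-1)$ and $(b-1)(n-r)\le r$. The last inequality is strict if $p>rb$.
\end{lem}
\begin{proof}
Let $\mu_1,\dots,\mu_r\ge0$ be the slopes of the subsheaf of $h_*\omega_{X'}$ generated by global sections. Suppose that $k$ of them exceed $2b-2$, and put $e=\sum\max(\mu_i-2b+2,0)$. Since $h_*\omega_{X'/B}$ is nef, its degree is at least $e$. So $p\ge e+n(b-1)$. Riemann--Roch and Clifford's theorem for semistable bundles give $p\le e+rb-k$. Hence $(b-1)(n-r)\le r-k$. Finally, $k\ge1$ if $p>rb$.
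\end{proof}

\begin{lem}\label{nef}
Fix a constant $\Lambda$. Let $h:X'\to B$ be a fibration onto a curve. Assume that $K_{X'}-h^*L$ is effective for a divisor $L$ of degree $a$, that $K_X^3\le\Lambda a$, and that $a$ is large in terms of $\Lambda$. Then $h$ is a morphism on $X$, and its general fiber $S\subset X$ has $K_S^2\le\Lambda$.

Moreover, let $K_X\sim h^*L+D$ with $D\ge 0$. If $c>0$ and $(S,cD|_S)$ is log canonical, then
$$K_X-\frac{ca-6}{1+c}\,S\quad\text{is nef}.$$
\end{lem}
\begin{proof}
Let $Y\to B$ be a relative minimal model with general fiber $S$. Write $K_Y\equiv aS+D$, where $D\ge0$ and $D|_S\in|K_S|$. By the cone theorem $K_Y+6S$ is nef. Thus
$$(a+6)K_S^2\le (K_Y+6S)^3\le (1+6/a)^3K_X^3 .$$
So $S$ lies in a bounded family. Hence $(S,c_0D|_S)$ is log canonical for some $c_0>0$ depending only on $\Lambda$.

Suppose that $(S,cD|_S)$ is log canonical. Then the non-log canonical locus of $(Y,cD)$ is vertical. The class $K_Y+cD\equiv(1+c)K_Y-caS$ is nef on all vertical curves. By the cone theorem for arbitrary pairs \cite[Theorem 1.1]{F}, each $(K_Y+cD)$-negative extremal ray is therefore spanned by a horizontal curve on which $K_Y+cD$ has degree at least $-6$. So $(1+c)K_Y-(ca-6)S$ is nef.

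Taking $c=c_0$, we see that $K_Y-S$ is nef for large $a$. Thus $Y$ is minimal and every $K_Y$-trivial curve is vertical. So $h$ factors through the canonical model, and we may take $Y=X$. Finally, $aK_S^2\le K_X^3$.
\end{proof}

\begin{prop}\label{MY}
Let $X\to B$ be a fibration onto a curve with general fiber $S$. If $t\ge0$ and $K_X-tS$ is nef, then
\begin{equation}\label{MY1}
24\chi\ \ge\ \tfrac38K_X^3+t\big(12\chi(\OO_S)-\tfrac{11}8K_S^2\big).
\end{equation}
If moreover $K_X-aS$ is pseudo-effective and $a\ge t$, then
\begin{equation}\label{MY2}
24\chi\ \ge\ 12t\,\chi(\OO_S)+\tfrac18(3a-5t)K_S^2 .
\end{equation}
\end{prop}
\begin{proof}
We may assume $t\in\bQ$. Let $\rho:W\to X$ be a resolution which is an isomorphism outside the finitely many singular points. The classes $H_\pm=\rho^*(K_X\pm tS)$ are nef, and $H_+H_-\equiv(\rho^*K_X)^2$. By Guenancia's theorem, in the form \cite[Theorem 7.1]{GKPT}, $\Omega_W$ is semistable with respect to this curve class. Its degree is $K_X^3$.

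Put $A_\pm=H_\pm+\varepsilon A$, with $A$ ample and $\varepsilon>0$ small and rational. The degrees of subsheaves of $\Omega_W$ against a fixed product of nef classes are bounded above. So for small $\varepsilon$ we have $\mu_{\max}(\Omega_W)<\frac38\deg\Omega_W$ with respect to $A_+A_-$. Let $T\in|mA_-|$ be general, with $m$ large and divisible. By the Mehta--Ramanathan theorem (see \cite{Mi} for several polarizations), we get, with respect to $A_+|_T$,
$$\mu_{\max}(\Omega_W|_T)<\tfrac38\delta,\qquad \delta:=\deg\Omega_W|_T>0 .$$

Give $\mathcal E=\Omega_W|_T\oplus\OO_T$ the Higgs field $\theta(\alpha,u)=(0,1)\otimes\bar\alpha$, where $\bar\alpha$ is the image of $\alpha$ in $\Omega_T$. Let $\mathcal G\ne0$ be an invariant subsheaf of rank at most $3$. If $\mathcal G\cap\OO_T=0$, then $\theta(\mathcal G)=0$. In that case $\mathcal G$ injects into the conormal bundle of $T$ and has negative degree. Otherwise $\mathcal G$ is an extension of a subsheaf of $\Omega_W|_T$ of rank at most $2$ by a non-zero ideal sheaf. Then
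$$\mu(\mathcal G)<\tfrac23\cdot\tfrac38\delta=\mu(\mathcal E).$$

So $(\mathcal E,\theta)$ is stable, and Simpson's Bogomolov--Gieseker inequality \cite{Si} gives $(8c_2(W)-3K_W^2)\cdot A_-\ge0$. Letting $\varepsilon\to0$, we obtain
$$24\chi-t\,c_2(S)\ge\tfrac38(K_X^3-tK_S^2).$$
By Noether's formula this is \eqref{MY1}. For \eqref{MY2}, note that
$$K_X^3=(K_X-tS)^3+3tK_S^2\ge(a+2t)K_S^2 .$$
\end{proof}

\section{\bf Canonical fibrations by curves}

In this section $\dim\Gamma=2$, and $C$ is a general fiber of $f$, of genus $g$. Write $M\sim f^*H$ and $\xi=\pi^*K_X\cdot C$. Then $H^2\ge p-2$ and $K_X^3\ge\pi^*K_X\cdot M^2$. Together with the estimate for $\xi$ in the proof of \cite[Proposition 3.1]{CC}, this gives
\begin{equation}\label{xi}
K_X^3\ge\xi H^2,\qquad \xi\ge\frac{(2g-2)(p-2)}{2p-3}.
\end{equation}

\begin{lem}\label{chi}
Assume $g\ge38$.
\begin{itemize}
\item[(1)] If a fibration of $X'$ onto a curve of genus $b$ contracts $C$, then $b(b-1)\le p$.
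\item[(2)] One has $\chi\le p+\sqrt p$. If $g\ge92$, then $\chi\le\max(p+1,\frac{11}{10}p)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) We may assume $b\ge 2$, and we use the notation of Lemma \ref{xiao}. The image $\varphi_1(S)$ is a curve, so $n\ge2$. Suppose $b>n$. Then $r=n$, so the movable part of $|K_S|$ is $\equiv dC$ with $d\ge n-1$. Now \eqref{pencil} gives
$$2g-2\le \frac{9n(n+1)}{(n-1)^2}\le54,$$
which is false. Hence $b\le n$, and $b(b-1)\le n(b-1)\le p$.

(2) We may assume $\chi>p+1$. By \ref{known}, $q\ge3$ and the Albanese fiber $V$ is a surface with $p\ge 2p_g(V)$. So $H^0(K_X)\to H^0(K_V)$ is not injective, and $V$ does not dominate $\Gamma$. It follows that $\varphi_1(V)$ is a curve and that the Albanese map contracts $C$. By (1), $\chi\le p+q-1\le p+\sqrt p$. If $g\ge92$, then $p_g(V)\ge10$ by \eqref{pencil2}, so $q-1\le p/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
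If $g\ge92$ and $p\ge11$, then \eqref{RR}, \eqref{xi} and Lemma \ref{chi} give
$$\frac{182(p-2)^2}{2p-3}\le 64\Big\lfloor\frac{11p}{10}\Big\rfloor .$$
For $p=11$ the left side exceeds $775$ and the right side is $768$. For $p\ge12$ the left side is at least $91(p-\frac52)>70.4p$. Both cases are impossible.
\end{proof}

\begin{prop}\label{scroll}
If $X$ is of scroll type and $a_2\ge6$, then
$$K_X^3\ge(g-1)\big(a_1+\tfrac32a_2-9\big).$$
\end{prop}
\begin{proof}
The surjection $h^*\mathcal A\to\OO(M)$ defines a morphism $X'\to\bP(\mathcal A)$. Hence $N=M-a_2S$ is nef. For some integer $e\ge1$ we have $N\cdot S\equiv eC$ and $N^2\equiv(a_1-a_2)eC$.

Choose a small ample $\bQ$-divisor $A$ and a klt boundary $\Delta\equiv N+A$. Let $(Y,\Delta_Y)$ be a minimal model of $(X',\Delta)$ over $B$. By the cone theorem $K_Y+\Delta_Y+6S$ is nef. Let $P$ be its pull-back to a common resolution.

On a general fiber, the program contracts only $(-1)$-curves on which $\Delta$ has degree less than $1$. Such curves are disjoint from $C$, so $P\cdot C\ge2g-2$. The class $2N+a_2S$ is nef, and $K_{X'}+\Delta+6S-(2N+a_2S)$ is numerically effective in the sense of being equivalent to an effective $\bQ$-divisor. By the negativity lemma, $P-(2N+a_2S)$ is pseudo-effective. Therefore
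$$P^3\ge P\cdot(2N+a_2S)^2\ge 4a_1(2g-2),\qquad P^2\cdot S\ge2(2g-2).$$
Finally $2K_{X'}+A-(K_{X'}+\Delta+a_2S)\equiv K_{X'}-M$ is effective. Thus
$$\operatorname{vol}(2K_{X'}+A)\ge\big(P+(a_2-6)S\big)^3\ge(2g-2)(4a_1+6a_2-36).$$
Now let $A\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume $38\le g\le91$. By Lemma \ref{chi},
\begin{equation}\label{up}
\chi\le p+o(p),\qquad K_X^3\le64p+o(p).
\end{equation}

(i) We show that $X$ is of scroll type. By \eqref{xi} and \eqref{up}, $H^2\le(\frac{64}{37}+o(1))p<\frac74p$. On a general curve $D\in|H|$ we have $h^0(H|_D)\ge p-1$. So $H|_D$ is non-special by Clifford's theorem, and Riemann--Roch gives
\begin{equation}\label{KH}
-K_\Gamma\cdot H\ge2p-2-H^2 .
\end{equation}

By bend and break \cite[Theorem 5]{MM}, a very general point of $\Gamma$ lies on a rational curve $\ell$ with
$$1\le d:=H\cdot\ell\le \frac{4H^2}{-K_\Gamma\cdot H}\le29 .$$
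This curve is free, and $\ell^2\le d^2/H^2<1$ by the Hodge index theorem. So $\ell$ is a fiber of a $\bP^1$-fibration $\Gamma\to B$. Let $h:X'\to B$ be the composite, $S$ its general fiber and $b=g(B)$.

{\it Case (1).} $d\ge2$. Each general fiber $\ell$ imposes at most $d+1$ conditions on $|H|$. So Lemma \ref{nef} applies with $a=\lfloor (p-1)/30\rfloor$. It shows that $\pi^*K_X|_S$ is the pull-back of the canonical class of the minimal model of $S$. By \eqref{pencil},
$$\xi\ge\frac d{d+1}(2g-2).$$

Contract $\Gamma$ to a $\bP^1$-bundle $\Gamma_0$ over $B$. Write $H=H_0-\sum m_iE_i$ in terms of total transforms. Since $H$ is nef, $0\le m_i\le d$. We have $(dK_{\Gamma_0}+2H_0)^2=0$ and $K_{\Gamma_0}^2\le8$. Hence
$$-K_\Gamma\cdot H\le\frac{H_0^2}d+2d-\sum m_i\le\frac{H^2}d+2d .$$
With \eqref{KH} this gives $H^2\ge\frac{2d}{d+1}p-O(1)$. Therefore
$$K_X^3\ge\xi H^2\ge\tfrac{16}9(g-1)p-O(1).$$
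As $\frac{16}9\cdot37>64$, this contradicts \eqref{up}.

{\it Case (2).} $d=1$. The map $H^0(K_{X'})\to H^0(K_S)$ has rank $2$. Suppose $b\ge2$. By Lemma \ref{chi}(1) we have $p>2b$, so Lemma \ref{xiao} gives $p_g(S)\le3$. Then $g\le37$ by \eqref{pencil2}, a contradiction. Hence $b\le1$, and $X$ is of scroll type.

(ii) Lemma \ref{nef} applies with $a=\lfloor(p-1)/2\rfloor$, so $h$ is a morphism on $X$. Use \eqref{MY2} with $a=t=\frac p2-1$. Since $K_S^2\le9\chi(\OO_S)$, we get
$$\tfrac{39}4\chi(\OO_S)\le12\chi(\OO_S)-\tfrac14K_S^2\le48+o(1).$$
So $\chi(\OO_S)\le4$, and $g\le37$ by \eqref{pencil2}. Example \ref{E3} shows that the bound is attained.

(iii) We have $a_1+a_2=\deg\mathcal A\ge p-2$, so $a_2\ge\frac{19}{40}p-1$. Proposition \ref{scroll} and \eqref{up} give $\frac{99}{80}(g-1)\le64+o(1)$. Hence $g\le52$.
\end{proof}

\section{\bf Canonical fibrations by surfaces}

Now $\Gamma$ is a curve, of genus $b$. If $b\ge2$, then Lemma \ref{xiao} with $r=1$ gives $p_g(F)\le2$, and $p_g(F)=1$ once $p\ge3$. All the upper bounds claimed for $F$ then hold. So we assume $b\le1$ throughout this section. Then $M\sim f^*L$, where $a:=\deg L=p-1+b$.

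\begin{lem}\label{chi2}
Either $\chi\le p$, or $\chi=p+1$ and $h^2(\OO_X)=0$.
\end{lem}
\begin{proof}
Suppose $\chi>p$, and let $V$ be the Albanese fiber as in \ref{known}. Since $q\ge2>b$, the surface $V$ dominates $\Gamma$. So $H^0(K_X)\to H^0(K_V)$ is injective. Then $p\ge(q-1)p_g(V)$ forces $q=2$, and $\chi=p+1-h^2(\OO_X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Put $E=f_*\omega_{X'}$. By \eqref{RR} and Riemann--Roch on $\Gamma$,
$$35\chi\ge P_2(X)\ge h^0(E\otimes L)\ge p-h^1(E)+(p-1)p_g(F).$$
The bundle $f_*\omega_{X'/\Gamma}$ is nef of positive degree, so $h^1(E)\le p_g(F)-1$ by duality. Also $h^1(E)\le h^1(\omega_{X'})=h^2(\OO_X)$.

Suppose $p_g(F)\ge38$. In the first case of Lemma \ref{chi2} we get $38(p-2)\le34p-1$. In the second we get $38(p-1)\le34p+35$. Either way $p\le18$.
\end{proof}

From now on $p\gg0$. Since $K_X^3\le64(p+1)$, Lemma \ref{nef} applies. So we regard $f$ as a morphism on $X$, and $K_X\sim f^*L+Z$. The invariants $\kappa:=K_F^2$ and $\chi_F:=\chi(\OO_F)$ are bounded. Put $Z_F=Z|_F\in|K_F|$. Using multiplier ideals, define
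$$\phi(r)=h^0\big(F,\OO_F(2K_F)\otimes\JJ(rZ_F)\big)\qquad(0\le r<1).$$

\begin{prop}\label{bican}
If $K_X-tF$ is nef and $0\le t\le a$, then
$$12\int_0^1\phi(r)\,dr+\frac ta\,(192\chi_F-22\kappa)\le408+o(1).$$
\end{prop}
\begin{proof}
Let $\mathcal V_r=f_*(\OO_X(2K_X)\otimes\JJ(rZ))$. By generic restriction \cite[Theorem 9.5.35]{L} it has rank $\phi(r)$. Let $G$ be a divisor of degree $\lfloor ra\rfloor$ on $\Gamma$. Then
$$K_X-rZ-f^*G\equiv(1-r)K_X+(ra-\deg G)F$$
is nef and big. Nadel vanishing gives $H^1(\Gamma,\mathcal V_r(-G))=0$. So every quotient bundle of $\mathcal V_r$ has slope at least $ra-2$.

Thus, for each $r$, at least $\phi(r)$ of the Harder--Narasimhan slopes of $\mathcal V_0=f_*\OO_X(2K_X)$ are $\ge ra-2$. The largest slope is at least $2a$, because $\OO(2L)\subset\mathcal V_0$. Summing the slopes, we get
$$P_2(X)\ge a\Big(1+\int_0^1\phi(r)\,dr\Big)-O(1).$$
On the other hand, \eqref{RR} and \eqref{MY1} give
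$$P_2(X)\le35\chi-\tfrac43t\big(12\chi_F-\tfrac{11}8\kappa\big).$$
Since $\chi\le a+2$, the proposition follows.
\end{proof}

\begin{lem}\label{int}
If $\kappa\ge5$, then $\displaystyle 12\int_0^1\phi(r)\,dr\ge12\chi_F+5\kappa+6q(F)-3-\nu$.
\end{lem}
\begin{proof}
Let $\sigma:F'\to F$ be a log resolution of $Z_F$ in which only singular points of the reduced total transforms are blown up. Write $\sigma^*Z_F=\sum w_iE_i$, $d_i=\sigma^*K_F\cdot E_i$ and $g_i=g(E_i)$. For $0<y\le1$ put
$$D_y=\lceil y\sigma^*Z_F\rceil=y\sigma^*Z_F+\sum\rho_i(y)E_i .$$
By Kawamata--Viehweg vanishing, $\phi(1-y)=\chi_F+\frac12D_y\cdot(D_y+K_{F'})$. The following integrals over $[0,1]$ are standard:
$$\int\rho_i=\frac12,\qquad\int y\rho_i=\frac14-\frac1{12w_i},\qquad\int\rho_i\rho_j=\frac14+\frac{\gcd(w_i,w_j)^2}{12w_iw_j}.$$
They give
$$12\int_0^1\phi\ge12\chi_F+5\kappa+\sum_i(2d_i+3K_{F'}\cdot E_i+2E_i^2)+3\sum_{i<j}E_i\cdot E_j .$$
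The curve $\sum E_i$ is connected, so the last sum is at least the number of its components minus one. By adjunction,
$$12\int_0^1\phi\ge12\chi_F+5\kappa-3+\sum_i(2d_i+4g_i)+\sum_i(K_{F'}\cdot E_i-1).$$

Blowing up a point of multiplicity $m\ge2$ of the reduced curve raises the last sum by $m-2\ge0$. So we may replace that sum by its value on $F$. We obtain
$$12\int_0^1\phi\ge12\chi_F+5\kappa-3+{\sum}'(3d_i+4g_i-1),$$
where ${\sum}'$ runs over the components $\Gamma_i$ of $Z_F$.

Each $(-2)$-curve contributes $-1$. For the other components, $2g_i\le2+d_i+\Gamma_i^2$ and $\Gamma_i^2\le d_i^2/\kappa\le d_i$. As $\kappa\ge5$, this gives $2g_i\le3d_i-1$. So such a component contributes at least $6g_i$. Finally $Z_F$ is nef and big, so its components generate the Albanese variety of $F$. Hence ${\sum}'g_i\ge q(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i) We have $c\le1$. By Lemma \ref{nef} we may use \eqref{MY2} with $t=(ca-6)/(1+c)\le a/2$. This gives
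$$\frac{12c}{1+c}\,\chi_F+\frac\kappa{16}\le24+o(1).$$
Since $\kappa\ge1$, the assertion follows.

(ii) Write $m=p_g(F)$ and $s=q(F)$. We may assume $m\ge18$. Noether's inequality gives $\kappa\ge2m-4$. If $s>0$, then Debarre's inequalities \cite{D} give
$$\kappa\ge\max\{2m,\ 2m+2(s-4)\}.$$
In all cases $5\kappa-6s\ge10m-24$. Proposition \ref{bican} with $t=0$ and Lemma \ref{int} give $12m+9-6s+5\kappa\le408+\nu$. Hence $22m\le423+\nu$.

Now let $\nu=0$. A component of $Z_F$ of canonical degree $d\ge1$ has arithmetic genus at most $d+1$. So its points have multiplicity at most $d+1\le2d$. Therefore $Z_F$ has multiplicity at most $2\kappa$ at every point, and $c\ge1/(2\kappa)$. By Lemma \ref{nef}, Proposition \ref{bican} and Lemma \ref{int},
$$\Psi(m,s,\kappa):=12m+9-6s+5\kappa+\frac{192(m+1-s)-22\kappa}{2\kappa+1}\le408+o(1).$$

The function $\Psi$ increases with $m$ and decreases with $s$. For $m=18$ and $\kappa\ge32$ it also increases with $\kappa$. If $s=0$, then $\Psi\ge\Psi(18,0,32)>430$. If $s>0$, put $s'=\max(s,4)$ and $u=57+4s'$. Then
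$$\Psi\ge\Psi(18,s',28+2s')=249+u+\frac{6395}u\ge249+2\sqrt{6395}>408.9 .$$
Both cases are impossible, so $m\le17$.

(iii) We first show that $\chi_F\le2$.

{\it Case (1).} $Z$ is nef. Then \eqref{MY2} with $t=a$ gives
$$\tfrac{39}4\chi_F\le12\chi_F-\tfrac14\kappa\le24+o(1).$$
So $\chi_F\le2$.

{\it Case (2).} $Z$ is irreducible with at worst Du Val singularities. Adjunction gives
$$K_Z^2=4K_X\cdot Z^2=4(K_X^3-2a\kappa).$$
From $0\to\OO(f^*L)\to\omega_X\to\omega_X|_Z\to0$ we get $\chi(\omega_X|_Z)=2\chi-a\chi_F$. Riemann--Roch on $Z$ gives $\chi(\omega_X|_Z)=\chi(\OO_Z)-\frac18K_Z^2$. Hence
$$K_Z^2-8\chi(\OO_Z)=8(a\chi_F-2\chi).$$

Suppose $\chi_F\ge3$. Then this number is at least $8a-32$, so $Z$ is of general type. Now $K_Z^2\le9\chi(\OO_Z)$ gives $K_Z^2\ge72a-O(1)$. Equivalently,
$$K_X^3\ge(2\kappa+18)a-O(1).$$
The curve $Z_F$ is smooth, so \eqref{MY1} applies with $t=(a-6)/2$. It yields
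$$6\chi_F+\tfrac1{16}\kappa+\tfrac{27}4\le24+o(1),$$
which is false for $\chi_F\ge3$.

In both cases $\chi_F\le2$, and so $\kappa\le18$. By Beauville's appendix to \cite{D}, $p_g(F)\ge2q(F)-4$, with equality only for the product of a curve of genus $2$ with another curve. Hence $p_g(F)\le5$, unless $F$ is a product of curves of genera $2$ and $3$.

Suppose that $F$ is such a product. Since the genera differ, both projections are defined over the function field of $\Gamma$. So $X$ is birational to $S_1\times_\Gamma S_2$, where $f_i:S_i\to\Gamma$ are smooth fibred surfaces. Let $e_i$ be the degree of the nef bundle $\mathcal H_i=f_{i*}\omega_{S_i/\Gamma}$. We have $f_*\omega_{X/\Gamma}\subset\mathcal H_1\otimes\mathcal H_2$, so
$$a\le\mu_{\max}(\mathcal H_1)+\mu_{\max}(\mathcal H_2)\le e_1+e_2 .$$
The 2-forms pulled back from $S_1$ and from $S_2$ are independent. Thus
$$h^2(\OO_X)\ge p_g(S_1)+p_g(S_2)\ge a-5 .$$
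Since $q\le6$, we get $\chi\le11$. This contradicts $a\le K_X^3\le64\chi$.

Optimality is shown by Examples \ref{E1} and \ref{E2}.
\end{proof}

\section{\bf Examples attaining the bounds}

\begin{setup}\label{constr}{\bf The construction.}
We use a diagonal quotient of the kind found in \cite{B,CH,CC}. Let $T$ be a smooth surface with $K_T$ ample. Let $\theta\ne0$ be a 2-torsion class on $T$, and let $S\to T$ be the associated \'etale double cover. Let $D$ be a hyperelliptic curve of genus $n\ge2$, and put
$$X=(S\times D)/(\ZZ/2),$$
where the group acts by the covering involution on $S$ and the hyperelliptic involution on $D$. The action is free, so $X$ is smooth and $K_X$ is ample. All 1-forms on $D$ are anti-invariant. Hence
$$H^0(K_X)=H^0(K_T+\theta)\otimes H^0(K_D).$$
The fibration $X\to D/(\ZZ/2)=\bP^1$ has general fiber $S$. The class $K_X-(n-1)S$ is numerically the pull-back of $K_T$, so it is nef.

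If $h^0(K_T+\theta)=1$, then $p_g(X)=n$, the 3-fold $X$ is canonically fibred by $F=S$, and the fixed part of $|K_X|$ is nef.
\end{setup}

\begin{exmp}\label{E1}{\bf Fibers with $p_g(F)=5$.}
Let $T$ be a product of two curves of genus $2$. Let $\theta=\theta_1\boxtimes\theta_2$, with each $\theta_i$ of order $2$. Then $h^0(K_T+\theta)=1$. So $p_g(F)=4+1=5$ and $\chi(\OO_F)=2$. The value $5$ was already known to occur; see \cite[Section 4]{CH}.
\end{exmp}

\begin{setup}\label{fpp}{\bf A fake projective plane.}
Let $P$ be a fake projective plane with automorphism group of order $21$ and $H_1(P,\ZZ)=(\ZZ/2)^4$. Covers of this surface were used by Yeung and Rito to obtain canonical maps of degree $36$; see \cite{Ri}. We have $K_P^2=9$ and $p_g(P)=q(P)=0$, and the Picard number is $1$. The following facts are found in \cite{CK}; (a) and (b) are due to Keum.
\begin{itemize}
\item[(a)] $P$ contains no curve of self-intersection $1$.
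\item[(b)] The normal subgroup $G_7$ of order $7$ has three fixed points. Elements of order $3$ permute them cyclically.
\item[(c)] $G_7$ fixes exactly one non-zero torsion class $\tau_0$.
\item[(d)] An irreducible curve $R$ of geometric genus $\gamma$ satisfies $K_P\cdot R\le3(\gamma-1)$.
\end{itemize}
\end{setup}

\begin{lem}\label{pair}
For each torsion class $\tau\ne0$, the system $|K_P+\tau|$ consists of a single reduced irreducible curve $D_\tau$. For some $\tau\ne0,\tau_0$, the curves $D_\tau$ and $D_{\tau_0}$ have no common singular point.
\end{lem}
\begin{proof}
We first recall de Franchis' argument. On the double cover defined by $\tau$, all 1-forms are anti-invariant. Their wedge products descend to $P$ and so vanish. If the cover were irregular, its Albanese pencil would therefore induce a morphism from $P$ onto a curve. This is impossible, as $P$ has Picard number $1$. So $h^1(\tau)=0$ and $h^0(K_P+\tau)=1$.

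The class of $D_\tau$ is three times the ample generator of $\operatorname{Num}(P)$. By (a), $D_\tau$ is reduced and irreducible.

The curve $D_{\tau_0}$ has arithmetic genus $10$, and its geometric genus is at least $4$ by (d). So it has at most six singular points. It is $G_7$-invariant, so these points are fixed by $G_7$.

An element of order $3$ permutes the $14$ torsion classes other than $0$ and $\tau_0$. It therefore fixes one of them, say $\tau$. Suppose that $D_\tau$ is singular at a fixed point of $G_7$. By (b) it is singular at all three, and so is its translate $D'$ under a generator of $G_7$. By (c), $D'\ne D_\tau$. Then $9=D_\tau\cdot D'\ge12$, a contradiction.
\end{proof}

\begin{exmp}\label{E2}{\bf Fibers with $K_F^2=18$.}
In \ref{constr} take $T=P$ and $\theta=\tau_0$. By Lemma \ref{pair}, $X$ is canonically fibred by surfaces with $K_F^2=18$.
\end{exmp}

\begin{exmp}\label{E3}{\bf Fibers of genus $37$.}
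Choose $\tau$ as in Lemma \ref{pair}. In \ref{constr}, let $T\to P$ be the double cover defined by $\tau+\tau_0$, and let $\theta$ be the pull-back of $\tau_0$. Then $S\to P$ is \'etale of degree $4$, so $K_S^2=36$. Moreover
$$H^0(K_T+\theta)=H^0(K_P+\tau_0)\oplus H^0(K_P+\tau).$$
This space defines a pencil in $|K_S|$, spanned by the pull-backs of $D_{\tau_0}$ and $D_\tau$. The pencil has no fixed part, and at each base point one of these two curves is smooth. By Bertini's theorem the general member $C$ is smooth. It is connected because it is ample. Hence $g(C)=K_S^2+1=37$.

We have $p_g(X)=2n$. The canonical image is $\bP^1\times\bP^1$, embedded by $\OO(1,n-1)$, and the general fiber of $\varphi_1$ is $C$. So $X$ is of scroll type, $K_X-(\frac12p_g(X)-1)S$ is nef, and $g(F)=37$. This holds for every $n\ge2$.
\end{exmp}

We close with the part of Question \ref{Q} that remains.

\begin{question}
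Do the bounds $g(F)\le37$ and $p_g(F)\le5$ hold for every canonically fibred Gorenstein minimal 3-fold of general type with $p_g(X)\gg0$?
\end{question}

\end{document}
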